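\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calo}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short construction of minimal mass blow-up solutions]{A short construction of minimal mass blow-up solutions to rough nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Su and Zhang proved that the focusing mass-critical Schr\"odinger equation with rough conservative noise has minimal mass blow-up solutions in dimensions one and two. We give a short proof which uses no spectral property of the linearized operator, no orthogonality conditions and no Morawetz functional. By the sharp Gagliardo--Nirenberg inequality, the Hamiltonian vector field near the ground state is bounded, at minimal mass and up to a rotation of the phase, by the square root of the energy. This reduces the construction to a bootstrap on two quantities. The proof also needs less flatness of the noise and gives a better rate of convergence.
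\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is finite time blow-up for the focusing mass-critical equation
\begin{equation}\label{equa-X}
 dX=i\Delta X\,dt+i|X|^{\frac4d}X\,dt-\mu X\,dt+X\,dW(t),\qquad X(0)=X_0\in H^1(\R^d),
\end{equation}
in dimensions $d=1,2$. The noise and its It\^o correction are
\[
 W=i\psi,\qquad \psi(t,x)=\sum_{k=1}^N\phi_k(x)B_k(t),\qquad \mu=\frac12\sum_{k=1}^N\phi_k^2,
\]
where $\phi_k\in C_b^\infty(\R^d;\R)$ and $B=(B_k)$ is a standard Brownian motion in $\R^N$. The noise acts as a real random potential, so the mass is conserved. The initial data below depend on the path of $B$, and $X\,dW$ is therefore understood as a rough integral \cite{FH14,G04}.

In the absence of noise, the threshold for blow-up is set by the ground state $Q$, the positive radial $H^1$ solution of
\begin{equation}\label{equa-Q}
 \Delta Q-Q+Q^{1+\frac4d}=0 .
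\end{equation}
Solutions with $\|X_0\|_{L^2}<\|Q\|_{L^2}$ are global \cite{W83}. On the other hand, the pseudo-conformal image of the solitary wave $e^{it}Q$,
\begin{equation}\label{S}
 S_T(t,x)=(T-t)^{-\frac d2}\,Q\Big(\frac{x}{T-t}\Big)\,e^{\frac{i}{T-t}-\frac{i|x|^2}{4(T-t)}},
\end{equation}
has the mass of $Q$ and blows up at time $T$. Merle \cite{M93} showed that, up to symmetries, no other $H^1$ solution of this mass blows up in finite time.

For perturbations that break the pseudo-conformal symmetry and vanish only to finite order at the singular point, two methods are available. The first goes back to Bourgain and Wang \cite{BW97} and was developed by Banica, Carles and Duyckaerts \cite{BCD}. It is a fixed point argument in pseudo-conformal variables, based on bounds for the linearized group, and it is supplemented by modulation unless the perturbation is very flat. The second is due to Rapha\"el and Szeftel \cite{RS11} and combines modulation with a mixed energy--Morawetz functional; see \cite{FW24,LMR16,Ma20} for variants. Both rest on Weinstein's spectral analysis \cite{W85} of the operator linearized at $Q$.

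For stochastic equations, the effect of noise on blow-up was studied by de Bouard and Debussche \cite{BD05} in the supercritical case. Minimal mass blow-up solutions of \eqref{equa-X} were constructed by Su and Zhang \cite{SZ}, by the second method. Their proof follows $2d+3$ modulation parameters and uses a localized coercivity estimate and a monotonicity formula. The later constructions of several bubbles \cite{RSZ,SZ2} extend the same scheme.

Here we prove the theorem of Su and Zhang without the linearized operator. In pseudo-conformal variables $S_T$ becomes $e^{is}Q$, and $Q$ is an absolute minimizer of the energy on the $L^2$ sphere on which our solutions move. The gradient of a nonnegative function with bounded Hessian is bounded by a multiple of its square root, and for a Hamiltonian flow the size of the gradient is the speed. Hence a solution of small energy moves slowly, apart from the rotation of its phase. Integrating the speed keeps it close to $Q$ in $H^{-1}$, and an elliptic estimate upgrades this to $H^1$. One never needs to know in which directions the minimum is degenerate.

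Several ingredients are borrowed. The reduction of \eqref{equa-X} to a random equation is that of Barbu, R\"ockner and Zhang \cite{BRZ16}, carried over to rough integrals in \cite{SZ}. Solving backward and passing to a limit is Merle's method \cite{M90}, and the pseudo-conformal variables are used as in \cite{BCD,BW97}. The square root bound for gradients is often named after Glaeser \cite{Gl63}. The closest precedent for our use of it is Banica's inequality \cite[Lemma 2.1]{Ba04}, which applies the nonnegativity of the energy to variations of the phase; we apply it to all variations. Controlling a trajectory by its length in a weak norm is familiar from gradient flows \cite{Si83}. To our knowledge these last two ideas have not previously been used in place of modulation and coercivity to construct blow-up solutions.

\medskip
{\bf Notations.}
We set $p=1+\frac4d\in\{5,3\}$ and $f(z)=|z|^{p-1}z$, a polynomial in $z,\bar z$. We write $\la v,w\ra=\int v\bar w$ and $(v,w)=\operatorname{Re}\la v,w\ra$, also for duality pairings. Recall that $\|v\|_{L^2}^2\le\|v\|_{H^1}\|v\|_{H^{-1}}$ and that $H^1\subset L^n$ for $2\le n<\infty$. The spaces
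\[
 \Sigma=\{v\in H^1:\ |x|v\in L^2\},\qquad \Sigma^2=\{v\in H^2:\ |x|^2v\in L^2\}
\]
carry their natural norms. An integration by parts gives $\||x|\na v\|_{L^2}\le C\|v\|_{\Sigma^2}$. Increments are denoted by $\delta Y_{ab}=Y(b)-Y(a)$. Constants depend only on $d$, the $\phi_k$ and the integer $m$ below, except in the arguments on rough integrals and on the Cauchy problem, where they may depend on the path and the solution.

\section{Formulation of main results}

We use the notion of solution of \cite[Definition 2.1]{SZ}, for functions locally bounded in $H^1$. The terms from rough path theory are recalled in Subsection \ref{Subsec-rough}.

\begin{definition}\label{def-X}
A locally bounded, weakly continuous map $X:[0,T)\to H^1$ solves \eqref{equa-X} if the following holds for every $\vf\in C_c^\infty$. On compact subintervals of $(0,T)$, each $Y_k=\la i\phi_kX,\vf\ra$ is controlled by $B$ with derivative $Y'_{kj}=-\la\phi_j\phi_kX,\vf\ra$, and for $0<a<b<T$,
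\begin{equation}\label{X-weak}
 \la\delta X_{ab},\vf\ra-\int_a^b\la i\Delta X+if(X)-\mu X,\vf\ra\,dt-\sum_{k=1}^N\int_a^bY_k\,dB_k=0 .
\end{equation}
\end{definition}

Throughout, $d\in\{1,2\}$, $m\ge4$ is an integer, and each $\phi_k$ satisfies:
\begin{enumerate}
\item[(A0)] $|x|\,\pa^\nu\phi_k(x)$ is bounded for $|\nu|=1,2$;
\item[(A1)] $\pa^\nu\phi_k(0)=0$ for $1\le|\nu|\le m-1$.
\end{enumerate}

\begin{theorem}\label{Thm-X}
For almost every $\omega$ there is $\tau^*(\omega)\in(0,\infty)$ with the following property. For every $T\in(0,\tau^*(\omega)]$ there is $X_0(\omega)\in\Sigma$ with $\|X_0\|_{L^2}=\|Q\|_{L^2}$ for which \eqref{equa-X} has a unique solution $X$ on $[0,T)$. It belongs to $C([0,T);H^1)$ and satisfies
\begin{equation}\label{X-S}
 \|X(t)-e^{W(t)}S_T(t)\|_{\Sigma}\le C(T-t)^{m-4},\qquad 0\le t<T .
\end{equation}
In particular $X$ blows up at time $T$, and $(T-t)\|\na X(t)\|_{L^2}\to\|\na Q\|_{L^2}$ as $t\to T$.
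\end{theorem}

\begin{remark}
(i) The main theorem of \cite{SZ}, Theorem 2.6 there, assumes that $\la x\ra^2\pa^\nu\phi_k\to0$ at infinity for $\nu\ne0$ and that $\pa^\nu\phi_k(0)=0$ for $|\nu|\le5$. It gives \eqref{X-S} in $H^1$ with some exponent $\delta>0$. It is thus contained in the case $m=6$, with $\delta=2$. The exponent obtained in \cite{SZ2} is $\frac12(m-6)+\zeta$, for $m\ge6$ and some $\zeta\in(0,1)$.

(ii) The mass $\|Q\|_{L^2}$ is minimal for blow-up; see Remark \ref{Rem-GWP}. Our argument depends on working at exactly this mass, and we make no claim about the solutions of larger mass in \cite{RSZ,SZ2}.
\end{remark}

Formally, $u=e^{-W}X$ satisfies $\pa_tu=ie^{-W}\Delta(e^Wu)+if(u)$, that is,
\begin{equation}\label{equa-u}
 \pa_tu=i\Delta u+if(u)+Lu,\qquad L=-2\na\psi\cdot\na-\Delta\psi-i|\na\psi|^2 .
\end{equation}
This equation makes sense for any continuous path $B$. By a solution on an interval we mean a locally bounded, weakly continuous map into $H^1$ which satisfies the time-integrated equation in $H^{-1}$.

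\begin{theorem}\label{Thm-Equiv}
Almost surely, for every $T>0$ and every locally bounded, weakly continuous $X:[0,T)\to H^1$, the map $X$ solves \eqref{equa-X} if and only if $u=e^{-W}X$ solves \eqref{equa-u}.
\end{theorem}

This is a version of \cite[Theorem 2.10]{SZ}; we prove it by a Taylor expansion, without local smoothing estimates. It reduces Theorem \ref{Thm-X} to a deterministic statement.

\begin{theorem}\label{Thm-u}
There is $\ve\in(0,1]$ such that, if $0<T\le\ve$ and $B:[0,T]\to\R^N$ is continuous with $|B|\le\ve$, then \eqref{equa-u} has a solution on $[0,T)$ satisfying $\|u(t)\|_{L^2}=\|Q\|_{L^2}$ and
\begin{equation}\label{u-S}
 \|u(t)-S_T(t)\|_\Sigma\le C(T-t)^{m-4} .
\end{equation}
\end{theorem}

Section \ref{Sec-Pre} proves the time-independent inequalities on which the argument rests and records the standard facts we need. Section \ref{Sec-Approx} introduces the approximating solutions, and Section \ref{Sec-Unif} proves \eqref{u-S} for them. The three theorems are deduced in Section \ref{Sec-Proof}. The Appendix treats the Cauchy problem for \eqref{equa-u}.

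\section{Preliminaries}\label{Sec-Pre}

\subsection{The gradient of the energy}
We need only two facts about the solution $Q$ of \eqref{equa-Q}. First, it is smooth and decays exponentially together with its derivatives of order at most two \cite[Theorem 8.1.1]{C}. Second, the sharp Gagliardo--Nirenberg inequality \cite{W83} states that
\begin{equation}\label{GN}
 D(w):=\frac12\|\na w\|_{L^2}^2-\frac1{p+1}\Big(\frac{\|Q\|_{L^2}}{\|w\|_{L^2}}\Big)^{\frac4d}\|w\|_{L^{p+1}}^{p+1}\ \ge\ 0=D(Q),\qquad w\in H^1\setminus\{0\}.
\end{equation}
Let $E(w)=\frac12\|\na w\|_{L^2}^2-\frac1{p+1}\|w\|_{L^{p+1}}^{p+1}$ be the energy, and set
\[
 \kappa(w)=\frac{2}{d+2}\,\frac{\|w\|_{L^{p+1}}^{p+1}}{\|Q\|_{L^2}^2},\qquad G(w)=\Delta w+f(w)-\kappa(w)w .
\]
Differentiating $D$ on the real Hilbert space $H^1$, we find that
\begin{equation}\label{D-G}
 D(w)=E(w)\quad\text{and}\quad D'(w)=-G(w)\qquad\text{whenever }\|w\|_{L^2}=\|Q\|_{L^2}.
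\end{equation}
In this subsection and the next we assume
\begin{equation}\label{near}
 w=Q+r,\qquad \|w\|_{L^2}=\|Q\|_{L^2},\qquad \rho:=\|r\|_{H^1}\le\rho_0:=\min\{1,\tfrac14\|Q\|_{L^2}\},
\end{equation}
and write $E,\kappa,G$ for the values at $w$. Note that $E\ge0$.

\begin{lemma}\label{Lem-grad}
Under \eqref{near}, we have $|\kappa-1|\le C\rho$ and
\begin{equation}\label{grad}
 \|G\|_{H^{-1}}\le C\sqrt{E}.
\end{equation}
\end{lemma}

\begin{proof}
On the closed $H^1$ ball of radius $2\rho_0$ about $Q$, the function $\kappa$ is Lipschitz and $D$ is smooth, with $\|D''\|\le M$ for some $M$. Since $Q$ minimizes $D$, we have $G(Q)=0$. By \eqref{equa-Q} this means $\kappa(Q)=1$, which gives the first claim. It also gives $\|G\|_{H^{-1}}\le M\rho_0$. Choose $\xi$ with $\|\xi\|_{H^1}=\|G\|_{H^{-1}}/M$ and $(G,\xi)=\|G\|_{H^{-1}}^2/M$. Then $w+\xi$ lies in the ball, and
\[
 0\le D(w+\xi)\le E-(G,\xi)+\frac M2\|\xi\|_{H^1}^2=E-\frac1{2M}\|G\|_{H^{-1}}^2 . \qedhere
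\]
\end{proof}

\subsection{Expansion around the ground state}
By \eqref{equa-Q},
\begin{equation}\label{G-r}
 G=\Delta r-r+qr+h,
\end{equation}
where
\[
 q=|r|^{p-1}+1-\kappa,\qquad h=f(Q+r)-f(Q)-f(r)+(1-\kappa)Q .
\]
The function $q$ is real. Every monomial of $f(Q+r)-f(Q)-f(r)$ contains both $Q$ and one of $r,\bar r$, so $|h|\le CQ(|r|+|r|^{p-1}+\rho)$. Sobolev's embedding and the decay of $Q$ give, with $y$ the space variable and $\la y\ra=(1+|y|^2)^{1/2}$,
\begin{equation}\label{q-h}
 \|qr\|_{L^2}\le C\rho^2,\qquad \|\la y\ra^mh\|_{L^2}\le C\rho .
\end{equation}
We now read \eqref{G-r} as an elliptic equation for $r$. For $s\ge1$ put
\[
 g(y)=\min\{|y|/s,1\},\qquad K_s(r)^2=\int g^2\,(|\na r|^2+|r|^2)\,dy .
\]

\begin{lemma}\label{Lem-ell}
Under \eqref{near}, we have for all $s\ge1$
\begin{align}
 \rho&\le C\big(\sqrt E+\|r\|_{H^{-1}}\big),\label{ell-1}\\
 K_s(r)&\le C\big(\sqrt E+s^{-1}\rho+\rho^2\big).\label{ell-2}
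\end{align}
\end{lemma}

\begin{proof}
Pairing \eqref{G-r} with $r$ and using \eqref{grad} and \eqref{q-h}, we get
\[
 \rho^2=(qr+h,r)-(G,r)\le C\rho\big(\|r\|_{L^2}+\sqrt E\big)\le C\rho\big(\rho^{\frac12}\|r\|_{H^{-1}}^{\frac12}+\sqrt E\big).
\]
Next pair \eqref{G-r} with $g^2r$, and write $K=K_s(r)$. We have $|\na g|\le s^{-1}$, $\|gh\|_{L^2}\le Cs^{-1}\rho$ and $\|g^2r\|_{H^1}\le K+2s^{-1}\rho$. Hence
\begin{align*}
 K^2&=-2(g\na r,r\na g)+(gqr+gh,gr)-(G,g^2r)\\
 &\le CK(s^{-1}\rho+\rho^2)+C\sqrt E\,(K+s^{-1}\rho).
\end{align*}
Both claims follow by Young's inequality.
\end{proof}

\subsection{The Cauchy problem}
For a real vector field $A$ and a real function $V$, the operator
\begin{equation}\label{skew}
 P=-2A\cdot\na-\dv A+iV\qquad\text{satisfies}\qquad \operatorname{Re}(\bar z\,Pz)=-\dv(A|z|^2).
\end{equation}
If its coefficients are bounded, it follows that $(Pz,z)=0$ for $z\in H^1$. The operator $L$ in \eqref{equa-u} is of this form. The next lemma is routine and is proved in the Appendix.

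\begin{lemma}\label{Lem-Cauchy}
Let $B$ be continuous on $[0,T]$.

{\rm(i)} A solution of \eqref{equa-u} is continuous in $H^1$, has constant $L^2$ norm, and is determined by its value at one time.

{\rm(ii)} If $B$ is smooth, any datum in $\Sigma^2$ at a time $t_1\in[0,T]$ gives a solution $u\in C(J;\Sigma^2)\cap C^1(J;L^2)$, where $J\ni t_1$ is an interval open in $[0,T]$, and $\|u\|_{H^1}$ is unbounded near any endpoint of $J$ that does not belong to $J$.
\end{lemma}

\subsection{Controlled rough paths}\label{Subsec-rough}
Fix $\alpha\in(\frac13,\frac12)$, and let $\mathbb B_{jk,ab}=\int_a^b\delta B_{j,at}\,dB_k(t)$ be the iterated It\^o integrals. Almost surely, $\delta B_{ab}=\calo((b-a)^\alpha)$ and $\mathbb B_{ab}=\calo((b-a)^{2\alpha})$ on bounded intervals, and
\begin{equation}\label{Ito}
 \mathbb B_{jk,ab}+\mathbb B_{kj,ab}=\delta B_{j,ab}\,\delta B_{k,ab}-\delta_{jk}(b-a);
\end{equation}
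see \cite[Chapter 3]{FH14}. We work on this event. A path $Y$ is controlled by $B$ with derivative $(Y_j')$ if the $Y'_j$ are $\alpha$-H\"older and $\delta Y_{ab}=\sum_jY_j'(a)\delta B_{j,ab}+\calo((b-a)^{2\alpha})$. Its rough integral is additive over adjacent intervals and satisfies \cite[Theorem 4.10]{FH14}
\begin{equation}\label{sewing}
 \int_a^bY\,dB_k=Y(a)\,\delta B_{k,ab}+\sum_jY_j'(a)\,\mathbb B_{jk,ab}+\calo((b-a)^{3\alpha}).
\end{equation}

\section{Approximating solutions and the phase parameter}\label{Sec-Approx}

In this section and the next, $0<T\le\ve\le\rho_0$ and $B$ is a \emph{smooth} path with $|B|\le\ve$ on $[0,T]$. We fix $t_1\in(0,T)$ and let $u$ be the solution given by Lemma \ref{Lem-Cauchy}(ii) with
\[
 u(t_1)=S_T(t_1).
\]
We consider it on $J\cap[0,t_1]$. No constant $C$ will depend on $\ve$, $T$, $t_1$ or $B$.

\subsection{Pseudo-conformal variables}
Define $v$ by
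\begin{equation}\label{pc}
 u(t,x)=s^{\frac d2}e^{-\frac{i|y|^2}{4s}}v(s,y),\qquad s=\frac1{T-t}\ge\frac1{\rho_0}\ge1,\qquad y=sx .
\end{equation}
This transformation preserves the $L^2$ norm, and $S_T$ corresponds to $e^{is}Q$. The functions $\na_xu$ and $\pa_tu-i\Delta u-if(u)$ correspond to
\begin{equation}\label{pc-rules}
 s\na v-\tfrac i2yv\qquad\text{and}\qquad s^2\big(\pa_sv-i\Delta v-if(v)\big).
\end{equation}
Therefore
\begin{equation}\label{equa-v}
 \pa_sv=i\Delta v+if(v)+Pv,
\end{equation}
where $P$ is the operator \eqref{skew} with
\[
 A(s,y)=s^{-1}(\na\psi)(t,y/s),\qquad V=s^{-1}y\cdot A-|A|^2 .
\]
Since $x\cdot\na$ and $|x|^2$ map $\Sigma^2$ into $L^2$, the function $v$ is continuous in $\Sigma^2$ and $C^1$ in $L^2$. This justifies all the computations below.

\begin{lemma}\label{Lem-P}
For $z\in H^2$,
\begin{gather}
 \|Pz\|_{L^2}\le C\ve s^{-1}\|z\|_{H^1},\quad
 \|\la y\ra^{-m}Pz\|_{L^2}\le C\ve s^{-m}\|z\|_{H^1},\quad
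 \|PQ\|_\Sigma\le C\ve s^{-m},\label{P-1}\\
 |(\Delta z,Pz)|\le C\ve\big(s^{-2}K_s(z)^2+s^{-3}\|z\|_{H^1}^2\big).\label{P-2}
\end{gather}
\end{lemma}

\begin{proof}
Since $g=\min\{|x|,1\}$, Taylor's formula together with (A0) and (A1) gives
\[
 |A|+|V|\le C\ve s^{-1}g^{m-1},\quad |\na A|+|\na V|\le C\ve s^{-2}g^{m-2},\quad |\na^2A|\le C\ve s^{-3}g^{m-3}.
\]
Each right-hand side is at most $C\ve\min\{s^{-1},s^{-m}\la y\ra^m\}$, which proves \eqref{P-1}. As $(\pa_jz,P\pa_jz)=0$, we have $(\Delta z,Pz)=-\sum_j(\pa_jz,[\pa_j,P]z)$. Thus
\[
 |(\Delta z,Pz)|\le C\int|\na A||\na z|^2+(|\na V|+|\na^2A|)\,|z||\na z|\,dy,
\]
and \eqref{P-2} follows because $g^{m-2}\le g^2$.
\end{proof}

\subsection{The phase parameter}
Let $s_1=(T-t_1)^{-1}$ and define
\begin{equation}\label{theta}
 \theta(s)=s_1-\int_s^{s_1}\kappa(v(\sigma))\,d\sigma,\qquad w=e^{-i\theta}v,\qquad r=w-Q .
\end{equation}
Then $\|w(s)\|_{L^2}=\|Q\|_{L^2}$, and \eqref{equa-v} becomes
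\begin{equation}\label{equa-w}
 \pa_sw=iG(w)+Pw,\qquad w(s_1)=Q .
\end{equation}

\section{Uniform estimates of approximating solutions}\label{Sec-Unif}

\subsection{Main results}

\begin{theorem}[Uniform estimates]\label{Thm-unif}
If $\ve$ is small enough, then $u$ exists on $[0,t_1]$ and satisfies \eqref{u-S} there.
\end{theorem}

The proof follows the two quantities $E(s)=E(w(s))\ge0$ and $\rho(s)=\|r(s)\|_{H^1}$. Both are continuous and vanish at $s_1$.

\begin{proposition}[Bootstrap]\label{Prop-boot}
Let $\ve$ be small enough. If $w$ is defined on $[s_*,s_1]$ and
\begin{equation}\label{boot}
 \sqrt{E(s)}\le s^{1-m},\qquad \rho(s)\le s^{2-m}
\end{equation}
on this interval, then both bounds hold there with an additional factor $\frac12$.
\end{proposition}

\subsection{Proof of Proposition \ref{Prop-boot}}
Since $s^{2-m}\le\rho_0$, condition \eqref{near} holds, and \eqref{ell-2} gives $K_s(r)\le Cs^{1-m}$.

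\smallskip
{\it (i) Estimate of $E$.}
We use \eqref{equa-w}, \eqref{G-r} and the identities $(w,\pa_sw)=(G,iG)=(r,Pr)=0$ to write
\[
 \frac{dE}{ds}=-(G+\kappa w,\pa_sw)=-(G,Pw)=-(G,PQ)-(\Delta r,Pr)-(qr+h,Pr).
\]
By \eqref{grad}, \eqref{q-h} and Lemma \ref{Lem-P},
\begin{align*}
 |(G,PQ)|&\le C\ve s^{-m}\sqrt E,\\
 |(\Delta r,Pr)|&\le C\ve\big(s^{-2}K_s(r)^2+s^{-3}\rho^2\big),\\
 |(qr+h,Pr)|&\le C\ve\big(s^{-1}\rho^3+s^{-m}\rho^2\big).
\end{align*}
By \eqref{boot} and $m\ge4$, each line is at most $C\ve s^{1-2m}$. Integrating from $s_1$, we obtain
\begin{equation}\label{E-better}
 \sqrt{E(s)}\le C\sqrt\ve\,s^{1-m}.
\end{equation}

{\it (ii) Estimate of $\rho$.}
By \eqref{equa-w}, \eqref{grad}, \eqref{P-1} and \eqref{E-better},
\[
 \|\pa_sr\|_{H^{-1}}\le\|G\|_{H^{-1}}+\|PQ\|_{L^2}+\|Pr\|_{L^2}\le C\sqrt\ve\,s^{1-m}.
\]
Hence $\|r(s)\|_{H^{-1}}\le C\sqrt\ve\,s^{2-m}$, and \eqref{ell-1} yields $\rho(s)\le C\sqrt\ve\,s^{2-m}$. It remains to fix $\ve$ so that $C\sqrt\ve\le\frac12$. \qed

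\subsection{Proof of Theorem \ref{Thm-unif}}
By Proposition \ref{Prop-boot} and continuity, \eqref{boot} holds for all $t\in J\cap[0,t_1]$. To return to $u$ we need bounds on $\theta-s$ and on $yr$. The first is immediate from \eqref{theta} and Lemma \ref{Lem-grad}:
\[
 |\theta(s)-s|\le C\int_s^{s_1}\rho(\sigma)\,d\sigma\le Cs^{3-m}.
\]
For the second, write \eqref{equa-w} as $\pa_sr=i\Delta r+i(q-1)r+ih+PQ+Pr$ and pair it with $|y|^2r$. Since $q$ is real, \eqref{skew} gives
\[
 \frac12\frac d{ds}\|yr\|_{L^2}^2=-2(i\na r,yr)+(ih+PQ,|y|^2r)+2\int y\cdot A\,|r|^2dy .
\]
By \eqref{q-h}, \eqref{P-1} and the boundedness of $A$, the right-hand side is at most $Cs^{2-m}\|yr\|_{L^2}$ in modulus. As $r(s_1)=0$, we get $\|yr\|_{L^2}\le Cs^{3-m}$. Now $v-e^{is}Q=e^{i\theta}r+(e^{i\theta}-e^{is})Q$, so \eqref{pc} and \eqref{pc-rules} give
\[
 \|u(t)-S_T(t)\|_\Sigma\le Cs\,\|v(s)-e^{is}Q\|_\Sigma\le Cs^{4-m}=C(T-t)^{m-4}.
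\]
In particular $u$ is bounded in $H^1$ on $J\cap[0,t_1]$, and so $[0,t_1]\subset J$ by Lemma \ref{Lem-Cauchy}(ii). \qed

\section{Proof of main results}\label{Sec-Proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-u}]
Take $\ve$ from Theorem \ref{Thm-unif}. Choose times $t_n\uparrow T$ and smooth paths $B^n\to B$ uniformly on $[0,T]$ with $|B^n|\le\ve$. The corresponding approximating solutions $u_n$ have the mass of $Q$ and satisfy \eqref{u-S} on $[0,t_n]$.

For $T'<T$ and large $n$, they are uniformly bounded in $\Sigma$ on $[0,T']$. By \eqref{equa-u} they are uniformly Lipschitz in $H^{-1}$ there, hence equicontinuous in $L^2$. The embedding $\Sigma\subset L^2$ is compact. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges to some $u$ in $C([0,T'];L^2)$ for every $T'<T$. By interpolation it also converges in $C([0,T'];L^{2p})$, so we may pass to the limit in the integrated equation tested against $C_c^\infty$. The limit has the mass of $Q$, and it satisfies \eqref{u-S} by weak lower semicontinuity of the norm.
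\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-Equiv}]
Let $a<b$ range over a compact interval $I\subset(0,T)$ and put $\ell=b-a$. The function $Z=i\Delta X+if(X)$ is bounded in $H^{-1}$ on $I$. Set
\[
 U_{ab}=\delta u_{ab}-\int_a^be^{-W}Z\,dt,\qquad R_{ab}=X(b)-e^{\delta W_{ab}}X(a)-\int_a^bZ\,dt,
\]
and let $\Gamma_{ab}(\vf)$ be the left-hand side of \eqref{X-weak}, which is defined when the $Y_k$ are controlled as in Definition \ref{def-X}. The two equations say that $U=0$ and that $\Gamma=0$. Both $\la U_{ab},\vf\ra$ and $\Gamma_{ab}(\vf)$ are additive over adjacent intervals. Since $3\alpha>1$, each of them vanishes as soon as it is $\calo(\ell^{3\alpha})$. We compare both with $R$.

Since $B$ is $\alpha$-H\"older and $1+\alpha>3\alpha$,
\begin{equation}\label{U-R}
 U_{ab}=e^{-W(b)}R_{ab}+\calo(\ell^{3\alpha})\quad\text{in }H^{-1}.
\end{equation}
If the $Y_k$ are controlled, then \eqref{sewing} and \eqref{Ito} give
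\[
 \sum_k\int_a^bY_k\,dB_k=\big\la\big(\delta W_{ab}+\tfrac12(\delta W_{ab})^2+\ell\mu\big)X(a),\vf\big\ra+\calo(\ell^{3\alpha}).
\]
In that case $\la\mu X,\vf\ra=-\frac12\sum_kY'_{kk}$ is $\alpha$-H\"older, so the two terms containing $\mu$ in $\Gamma_{ab}(\vf)$ cancel up to $\calo(\ell^{1+\alpha})$. Expanding $e^{\delta W_{ab}}$ to second order, we obtain
\begin{equation}\label{Gamma-R}
 \Gamma_{ab}(\vf)=\la R_{ab},\vf\ra+\calo(\ell^{3\alpha}).
\end{equation}

Suppose that $u$ solves \eqref{equa-u}. Then $R_{ab}=\calo(\ell^{3\alpha})$ in $H^{-1}$ by \eqref{U-R}, and hence $\delta X_{ab}=\delta W_{ab}X(a)+\calo(\ell^{2\alpha})$ in $H^{-1}$. Testing against $\phi_k\vf$ and $\phi_j\phi_k\vf$ shows that the $Y_k$ are controlled with the required derivatives. So \eqref{Gamma-R} applies, and $\Gamma=0$.

Suppose that $X$ solves \eqref{equa-X}. By \eqref{Gamma-R}, the distributions $\ell^{-3\alpha}R_{ab}$ are bounded on each test function. By the Banach--Steinhaus theorem they are uniformly bounded on the bounded subset $\{e^{W(t)}\vf:t\in I\}$ of $C_c^\infty$. Then \eqref{U-R} gives $\la U_{ab},\vf\ra=\calo(\ell^{3\alpha})$, so $U=0$. This extends to $a=0$ by weak continuity.
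\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-X}]
With $\ve$ from Theorem \ref{Thm-u}, put
\[
 \tau^*=\min\big\{\ve,\ \inf\{t\ge0:|B(t)|=\ve\}\big\}>0 .
\]
For $T\le\tau^*$ let $u$ be given by that theorem, and set $X=e^Wu$ and $X_0=u(0)$. By Theorem \ref{Thm-Equiv} and Lemma \ref{Lem-Cauchy}(i), $X$ is the unique solution of \eqref{equa-X} with this datum, and it is continuous in $H^1$. Multiplication by $e^{W(t)}$ is bounded on $\Sigma$, uniformly for $t\le\tau^*$, so \eqref{u-S} implies \eqref{X-S}. Finally, \eqref{X-S} and \eqref{S} give $\|\na X(t)\|_{L^2}=(T-t)^{-1}\|\na Q\|_{L^2}+\calo(1)$.
\end{proof}

\begin{remark}\label{Rem-GWP}
Solutions with $\|X_0\|_{L^2}<\|Q\|_{L^2}$ are global \cite[Theorem 2.5]{SZ}. This is not used above, but we recall the argument in the present setting. For a smooth path and a datum in $\Sigma^2$, \eqref{skew} gives
\[
 \frac d{dt}E(u)=-(\Delta u+f(u),Lu)=\sum_j(\pa_ju,[\pa_j,L]u)+\frac2{d+2}\int\Delta\psi\,|u|^{p+1}dx .
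\]
Below the mass of $Q$, \eqref{GN} gives $\|\na u\|_{L^2}^2\le CE(u)$ and bounds the right-hand side by $C(1+E(u))$. Thus $\|u\|_{H^1}$ is bounded on any $[0,T]$ in terms of $T$, $\sup|B|$, and the mass and energy of the datum. Approximating a general path and datum, and using the compactness of $H^1\subset L^2_{\rm loc}$, one obtains a solution on $[0,T]$, which is unique by Lemma \ref{Lem-Cauchy}(i).
\end{remark}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{Lem-Cauchy}]
We first show that a solution which is bounded in $H^1$ on an interval $I\subset[0,T]$ satisfies
\begin{equation}\label{Linfty}
 \int_I\|u\|_{L^\infty}^{p-1}\,dt<\infty .
\end{equation}
For $d=1$ this is Sobolev's embedding. For $d=2$ we use Strichartz's inequality $\|e^{it\Delta}z\|_{L^4(\R\times\R^2)}\le C\|z\|_{L^2}$ \cite{St77} on short time intervals, as in \cite{BGT04}. Let $u=\sum_{j\ge0}u_j$ be the Littlewood--Paley decomposition, and cut $I$ into $2^j$ equal pieces $I'$. We have $\|u_j\|_{L^2}\le C2^{-j}$, and $if(u)+Lu$ is bounded in $L^2$. Duhamel's formula therefore gives $\|u_j\|_{L^4(I'\times\R^2)}\le C2^{-j}$. Summing over the pieces and using Bernstein's inequality, we get
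\[
 \|u_j\|_{L^4(I;L^\infty)}\le C\,2^{j/2}\,2^{j/4}\,2^{-j}=C\,2^{-j/4},
\]
and \eqref{Linfty} follows.

(i) We work on a compact time interval. If $z$ is bounded in $H^1$ and $\pa_tz=i\Delta z+Lz+F$ with $F$ bounded in $L^2$, then $\frac d{dt}\|z\|_{L^2}^2=2(F,z)$ by \eqref{skew}. Taking $z=u$ gives the conservation of mass. Taking for $z$ the difference of two solutions gives uniqueness, by \eqref{Linfty} and Gronwall's inequality. Finally let $z$ be a spatial difference quotient of $u$. Then $\|z\|_{L^2}\le C$ and $\|F\|_{L^2}\le C(1+\|u\|_{L^\infty}^{p-1})$, uniformly in the step. Letting the step tend to zero, we obtain
\[
 \Big|\|\na u(b)\|_{L^2}^2-\|\na u(a)\|_{L^2}^2\Big|\le C\int_a^b\big(1+\|u\|_{L^\infty}^{p-1}\big)\,dt .
\]
Together with weak continuity, this proves continuity in $H^1$.

(ii) For smooth $B$, equation \eqref{equa-u} is equivalent to $\pa_tX=i\Delta X+if(X)+(\pa_tW)X$ for $X=e^Wu$. On $\Sigma^2$, the group $e^{it\Delta}$ is strongly continuous, multiplication by $\pa_tW$ is bounded, and $f$ is Lipschitz on bounded sets. Picard iteration gives a solution in $C(J;\Sigma^2)$, hence in $C^1(J;L^2)$, which can be continued as long as its $\Sigma^2$ norm is bounded. Since $\|\na X\|_{L^4}^2\le C\|X\|_{L^\infty}\|X\|_{H^2}$, we have $\|f(X)\|_{\Sigma^2}\le C\|X\|_{L^\infty}^{p-1}\|X\|_{\Sigma^2}$. By \eqref{Linfty} and Gronwall's inequality, the $\Sigma^2$ norm stays bounded as long as the $H^1$ norm does.
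\end{proof}

\end{document}
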